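\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[top=1in, bottom=1in, left=1in, right=1in]{geometry}
\usepackage[colorlinks, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{hypothesis}[thm]{Hypothesis}
\newtheorem{keylemma}[thm]{Key Lemma}
\newtheorem{main}[thm]{Main Theorem}
\newtheorem{mainrank}[thm]{Main Theorem on Rank}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{mainthmrank}{Main Theorem on Rank}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{thm}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\codim}{\operatorname{codim}}
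\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\tr}{\mathsf{T}}
\newcommand{\Rees}{\mathcal{R}}
\newcommand{\Sees}{\mathcal{S}}

\begin{document}

\title[Singular matrices and equations of low degree]{Varieties of singular matrices with \\ equations of low degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be an irreducible variety of $a \times b$ matrices, $a \leq b$, over an algebraically closed field of any characteristic, and assume that no matrix in $V$ has full rank. When $V$ is a linear space, theorems of Dieudonn\'e and Flanders say that its codimension is at least $b$. We extend this to equations of every degree: if the ideal of $V$ is generated in degrees at most $d$, or is so generated at its generic point, then $V$ has codimension at least $b-d+1$. The bound is attained for every $d \leq a$. We also bound the codimension of varieties of smaller rank, and prove a sharp analogue for alternating matrices. The proofs rest on a general theorem about varieties on which the generic matrix has a two-sided annihilator of low degree.
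\end{abstract}

\maketitle

\section{Introduction}

\subsection{History}
This article asks how large a variety of singular matrices can be when its equations have low degree. Fix an algebraically closed field $k$ and integers $1 \leq t \leq a \leq b$, and let $\Mat_{a,b}$ be the affine space of $a \times b$ matrices over $k$. Consider the irreducible subvarieties of $\Mat_{a,b}$ that consist of matrices of rank at most $a-t$ and whose ideals are generated in degrees at most $d$. The problem is to find their least possible codimension.

The answer is classical at the two ends of the range. For $d > a-t$, the variety of all matrices of rank at most $a-t$ qualifies, and it has codimension $t(b-a+t)$. For $d=1$ the answer is $tb$. This is due to Dieudonn\'e for singular square matrices \cite{Dieudonne}, and to Flanders in general \cite{Flanders}. The linear theory has since been developed at length; see, for example, \cite{Meshulam, dSP10}, and \cite{dSP16} for alternating matrices. For the degrees in between, we know of no earlier determination of the answer.

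Equations of higher degree arise in the study of the \emph{strength} of the $n \times n$ determinant, the least $m$ for which $\det_n$ lies in an ideal generated by $m$ forms of positive degree less than $n$. Lampert and Moshkovitz conjectured that this number tends to infinity \cite{L-M}. Chen and Zhao proved their conjecture, with the lower bound $(1-o(1))n^{0.475}$ \cite{C-Z}. Their work is the closest to ours. Using the Chow ring of $\mathrm{PGL}_n$, they show that if $n$ is prime, then fewer than $n$ forms of positive degree less than $n$ always have an invertible common zero. That statement fails for every even $n \geq 4$ (see Remark \ref{symplectic}). It also concerns the number of equations, rather than the codimension of the variety that they define.

\subsection{Main Results}
We solve the problem above for $t=1$, in every degree and every size. It is enough to bound the degrees at the generic point. We say that an irreducible variety with ideal $\p$ is \emph{generically defined in degree $d$} if the elements of $\p$ of degree at most $d$ generate $\p$ after localization at $\p$. These elements need not be homogeneous, and there may be any number of them.

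\begin{mainthmrank}[\ref{rank}]
Let $k$ be an algebraically closed field, let $1 \leq t \leq a \leq b$, and let $d \geq 1$. Let $V \subseteq \Mat_{a,b}$ be an irreducible closed subvariety, generically defined in degree $d$, whose elements all have rank at most $a-t$.
\begin{enumerate}
\item[\textup{(1)}] We have $\codim V \geq b-d+1$. When $t=1$ and $d \leq a$, equality holds for some $V$ whose ideal is generated in degree $d$.
\item[\textup{(2)}] More generally, $\codim V \geq j\big(b - j(d-1)\big)$ for every $1 \leq j \leq t$.
\item[\textup{(3)}] If $d \leq a-t+1$, then the least possible value $c$ of $\codim V$ satisfies
\[ tb - t^2(d-1) \ \leq \ c \ \leq \ tb - t(d-1). \]
\end{enumerate}
\end{mainthmrank}

\noindent For $d=1$, part (3) is the theorem of Flanders over $k$. In general, it determines $c$ up to an error that does not depend on the size of the matrices. Theorem \ref{alternating} gives the corresponding sharp bound, $n-2d+1$, for singular alternating matrices of even size $n$.

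Here is a consequence for arbitrary $n$, prime or not. If $m$ polynomials of degree at most $d$ on $\Mat_{n,n}$ satisfy $m+d \leq n$, then every common zero at which their differentials are independent lies in the closure of the invertible common zeros. The condition $m+d \leq n$ cannot be weakened for any $d$ (Corollary \ref{systems}).

Two limitations should be stated. First, our proof needs the equations to define a reduced scheme at the generic point of $V$, and we have not removed this hypothesis. Thus the bound that we obtain for decompositions of the determinant is conditional, and we do not determine its strength. Second, when $t$ and $d$ are both at least $2$, we do not know the exact value of $c$ in (3).

The Main Theorem on Rank is deduced from a statement that makes no assumption on the equations of the variety. Let $X$ be the $a \times b$ matrix of indeterminates.

\begin{mainthm}[\ref{main}]
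Let $Y \subseteq \Mat_{a,b}$ be an irreducible closed subvariety, and let $Z$ be an $a \times b$ matrix of polynomials of degree at most $e$, where $e \geq 0$. Suppose that $X^\tr Z$ and $X Z^\tr$ vanish on $Y$. If $Z$ has rank at least $j \geq 1$ at some point of $Y$, then
\[ \codim Y \geq j\,(a+b-j-2je). \]
\end{mainthm}

The proof uses the torus that scales rows and columns. We degenerate the pair $(Y,Z)$ to one that this torus preserves, rescaling the minors of $Z$ so that they stay integral over the coordinate ring and do not all vanish. An integral element cannot have negative weight. This confines the limiting kernel vectors to a few rows and columns, and a dimension count finishes the proof.

Passing to leading terms is the method of Meshulam's proof of the linear theorem \cite{Meshulam}. The rescaling that we use comes from the theory of Rees valuations \cite[Chapter 10]{H-S}, and is close to Knutson's balanced normal cones \cite{Knutson}.

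\subsection{Outline}
Section \ref{gradings} constructs the degeneration for one grading at a time. Section \ref{moreprelim} collects facts about conormal spaces and kernels of matrices. In Section \ref{proofmain}, we prove Key Lemma \ref{key}, which handles a whole torus, and derive Main Theorem \ref{main}. Section \ref{proofrank} contains the proof of the Main Theorem on Rank \ref{rank}, its consequences, and the alternating case.

\section{Gradings and admissible primes} \label{gradings}

Throughout the article, $k$ is an algebraically closed field of arbitrary characteristic. Our reference for commutative algebra is \cite{Eisenbud}.

\begin{hypothesis} \label{poly}
Let $P = k[x_1, \ldots, x_N, y_1, \ldots, y_L]$ be a polynomial ring, and let $k[x]$ be its subring generated by the $x_i$.
\end{hypothesis}

\begin{defn}[Grading]
A \emph{grading} of $P$ is a grading by a finite-dimensional $\Q$-vector space, in which $k$ has degree zero and each variable is homogeneous. We allow zero and negative degrees.
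\end{defn}

Since the grading group is torsion-free, the minimal primes of a homogeneous ideal are homogeneous. The same holds in any Noetherian ring graded by such a group.

\begin{defn}[Admissible prime]
Under Hypothesis \ref{poly}, a prime ideal $\q$ of $P$ is \emph{admissible} if $P/\q$ is a finite $k[x]$-module and some $y_l$ does not lie in $\q$.
\end{defn}

\begin{lem} \label{sign}
Let $\q$ be an admissible prime that is homogeneous for a $\Q$-grading of $P$, and suppose that $y_l \notin \q$. If every $x_i$ has nonnegative degree, then so does $y_l$. If every $x_i$ has degree zero, then so does $y_l$.
\end{lem}

\begin{proof}
Take a homogeneous component of an equation of integral dependence. This gives
\[ y_l^m + c_1 y_l^{m-1} + \cdots + c_m \in \q, \]
where $c_i \in k[x]$ is homogeneous of degree $i \deg y_l$. If the $x_i$ have nonnegative degrees and $\deg y_l < 0$, then every $c_i$ is zero. Hence $y_l \in \q$, a contradiction. For the second statement, apply the first to the grading and to its negative.
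\end{proof}

The next lemma makes an admissible prime homogeneous for one more grading. The degrees of the $y_l$ are prescribed only up to a common shift, and the lemma chooses that shift.

\begin{lem} \label{onestep}
Let $\q$ be an admissible prime that is homogeneous for a grading of $P$ by $\Gamma$. Fix nonnegative integers $w_1, \ldots, w_N$ and integers $u_1, \ldots, u_L$. For $\theta \in \Q$, let $\deg_\theta$ be the $\Q$-grading of $P$ given by
\[ \deg_\theta x_i = w_i, \qquad \deg_\theta y_l = \theta - u_l. \]
Then there exist $\theta \in \Q$ and an admissible prime $\q'$ with the following properties.
\begin{enumerate}
\item[\textup{(1)}] The prime $\q'$ is homogeneous for both $\Gamma$ and $\deg_\theta$, and $\dim P/\q' = \dim P/\q$.
\item[\textup{(2)}] Every element of $\q$ that is homogeneous for $\deg_\theta$ lies in $\q'$.
\item[\textup{(3)}] If $\theta_0 \in \Q$, and each $y_l$ is congruent modulo $\q$ to a linear combination of monomials in the $x_i$ of $w$-degree at most $\theta_0 - u_l$, then $\theta \leq \theta_0$.
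\end{enumerate}
\end{lem}

\begin{proof}
Let $D = P/\q$, and write $x_i$ and $y_l$ also for the images of the variables in $D$. We work in the domain obtained from $D$ by adjoining all rational powers of an indeterminate $T$. Set
\[ \Rees = k[\,T,\ x_1T^{w_1}, \ldots, x_NT^{w_N}\,] \subseteq D[T]. \]
Since $T^{-1} \notin D[T]$, the element $T$ is not a unit of $\Rees$, nor of any integral extension of $\Rees$.

Because $\q$ is admissible, $D[T,T^{-1}]$ is finite over $\Rees[T^{-1}]$. Let $\overline{\Rees}$ be the integral closure of $\Rees$ in the fraction field of $D[T]$. It is a normal Noetherian domain \cite[Corollary 13.13]{Eisenbud}, and $D \subseteq \overline{\Rees}[T^{-1}]$. Let $v_1, \ldots, v_s$ be the discrete valuations attached to the minimal primes of $T\overline{\Rees}$; here $s \geq 1$.

An element of $\overline{\Rees}[T^{-1}]$ lies in $\overline{\Rees}$ exactly when it has nonnegative value under each of these valuations \cite[Corollary 11.4]{Eisenbud}. Moreover, an element is integral over $\Rees$ exactly when some positive power of it is. So, for $0 \neq h \in D$ and $\gamma \in \Q$,
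\[ hT^\gamma \text{ is integral over } \Rees \iff v_i(h) + \gamma\, v_i(T) \geq 0 \text{ for all } i. \]
Some $y_l$ is nonzero in $D$. Hence there is a least rational number $\theta$ for which all the elements $y_lT^{\theta - u_l}$ are integral over $\Rees$, namely
\[ \theta = \max \left\{ u_l - \frac{v_i(y_l)}{v_i(T)} \ : \ 1 \leq i \leq s, \ y_l \neq 0 \text{ in } D \right\}. \]
Under the hypothesis of (3), each $y_lT^{\theta_0 - u_l}$ is a sum of products of elements of $\Rees$ with nonnegative rational powers of $T$. It is therefore integral over $\Rees$, which proves (3).

Choose a positive integer $\nu$ with $\nu\theta \in \Z$, put $\tau = T^{1/\nu}$, and let
\[ \Sees = \Rees[\,\tau,\ y_1T^{\theta - u_1}, \ldots, y_LT^{\theta - u_L}\,]. \]
This domain is finite over $\Rees$. We have $\Sees[\tau^{-1}] = D[\tau, \tau^{-1}]$, so $\dim \Sees = \dim D + 1$. The ring $\Sees$ is graded by $\Gamma \oplus \Q$, where the second component records the exponent of $T$.

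We claim that some $y_lT^{\theta-u_l}$ lies outside the radical of $\tau\Sees$. Otherwise, there is a positive integer $m$ such that $(y_lT^{\theta - u_l})^m/\tau \in \Sees$ for every $l$. Then every $y_lT^{\theta - 1/(m\nu) - u_l}$ is integral over $\Rees$, which contradicts the minimality of $\theta$.

Thus there is a minimal prime $\p$ of $\tau\Sees$ that omits some $y_lT^{\theta - u_l}$. It is homogeneous and has height one, so $\dim \Sees/\p = \dim D$ \cite[Corollary 13.4]{Eisenbud}. Define $\q'$ to be the kernel of the graded surjection
\[ P \longrightarrow \Sees/\p, \qquad x_i \mapsto x_iT^{w_i}, \quad y_l \mapsto y_lT^{\theta - u_l}. \]
Then (1) holds. Since $\Sees$ is finite over $\Rees$ and $T \in \p$, the ring $P/\q'$ is finite over $k[x]$. Together with the choice of $\p$, this shows that $\q'$ is admissible. Finally, if $G \in \q$ is homogeneous of degree $\gamma$ for $\deg_\theta$, then its image is the class of $T^\gamma G(x,y) = 0$. This proves (2).
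\end{proof}

\section{More Preliminaries} \label{moreprelim}

For a polynomial $H$ on $k^N$, let $\nabla H$ be its vector of partial derivatives. If $U \subseteq k^N$ is a smooth locally closed subvariety and $A \in U$, then the \emph{conormal space} $N^*_AU$ is the annihilator of the tangent space of $U$ at $A$.

The following lemma is the only place where the degrees of the equations of a variety are used.

\begin{lem} \label{select}
Let $V \subseteq k^N$ be an irreducible closed subvariety of codimension $c$ that is generically defined in degree $d$. Let $U \subseteq k^N$ be a smooth locally closed subvariety of pure codimension $u$ that contains a dense open subset of $V$. Then there is a point $A_0 \in V \cap U$ with the following property. For each $Z_0 \in N^*_{A_0}U$, there exist a polynomial $H$ of degree at most $d$ and an irreducible closed subvariety $Y \subseteq V$ through $A_0$ such that
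\begin{enumerate}
\item[\textup{(1)}] $\nabla H(A_0) = Z_0$,
\item[\textup{(2)}] for all $A$ in a dense open subset of $Y$, we have $A \in U$ and $\nabla H(A) \in N^*_AU$, and
\item[\textup{(3)}] $Y$ has codimension at most $2c-u$ in $k^N$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a dense open subset $V^\circ$ of $V$ that is smooth, is contained in $U$, and along which the ideal of $V$ is locally generated by its elements of degree at most $d$. Let $A_0$ be any point of $V^\circ$. The conormal bundle $\mathcal{N}$ of $V^\circ$ has rank $c$. It contains the restriction $\mathcal{K}$ of the conormal bundle of $U$ as a subbundle of rank $u$.

The fiber of $\mathcal{N}$ at $A_0$ is spanned by the gradients of the polynomials of degree at most $d$ that vanish on $V$. So there is such a polynomial $H$ with $\nabla H(A_0) = Z_0$. Now $\nabla H$ is a section of $\mathcal{N}$, and its image in $\mathcal{N}/\mathcal{K}$ vanishes at $A_0$. This quotient bundle has rank $c-u$. By Krull's height theorem, an irreducible component through $A_0$ of the zero locus of that image has codimension at most $c-u$ in $V^\circ$. Take $Y$ to be its closure.
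\end{proof}

\begin{rem}[Conormal spaces to the rank strata] \label{strata}
Identify $\Mat_{a,b}$ with its dual by the pairing $\langle Z, B \rangle = \sum_{p,q} z_{pq}b_{pq}$, so that $\nabla H$ is an $a \times b$ matrix. The matrices of rank exactly $\rho$ form a smooth subvariety $U_\rho$ of codimension $(a-\rho)(b-\rho)$. Its tangent space at $A$ consists of the matrices $B$ with $\xi^\tr B \eta = 0$ for all $\xi \in \ker A^\tr$ and $\eta \in \ker A$. Therefore
\[ N^*_AU_\rho = \ker A^\tr \otimes \ker A = \{ Z \ : \ A^\tr Z = 0 \text{ and } AZ^\tr = 0 \}. \]
This space contains matrices of every rank up to $\min(a,b) - \rho$.
\end{rem}

For $S \subseteq \{1, \ldots, a\}$, let $k^S \subseteq k^a$ be the span of the standard basis vectors indexed by $S$. We use the same notation in $k^b$.

\begin{lem} \label{count}
Let $S \subseteq \{1, \ldots, a\}$ and $S' \subseteq \{1, \ldots, b\}$ each have at least $j$ elements. The set of $A \in \Mat_{a,b}$ such that $\ker A^\tr \cap k^S$ and $\ker A \cap k^{S'}$ both have dimension at least $j$ has dimension at most
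\[ j(|S|-j) + j(|S'|-j) + (a-j)(b-j). \]
\end{lem}

\begin{proof}
Consider the triples $(E, E', A)$, where $E \subseteq k^S$ and $E' \subseteq k^{S'}$ are subspaces of dimension $j$, with $A^\tr E = 0$ and $AE' = 0$. They form a vector bundle of rank $(a-j)(b-j)$ over a product of two Grassmannians, and the set in question is its image.
\end{proof}

\begin{lem} \label{contract}
Let $E$ be a finite-dimensional vector space, and let $\Phi \subseteq E^*$. If a nonzero $\omega \in \bigwedge^j E$ is killed by contraction with every element of $\Phi$, then the common kernel of $\Phi$ has dimension at least $j$.
\end{lem}

\begin{proof}
Choose a basis $e_1, \ldots, e_n$ of $E$ such that the dual vectors $e_1^*, \ldots, e_r^*$ form a basis of the span of $\Phi$. Contraction with $e_i^*$ kills $\omega$ exactly when no basis monomial occurring in $\omega$ involves $e_i$. So $\omega$ lies in the $j$th exterior power of the span of $e_{r+1}, \ldots, e_n$, and $n-r \geq j$.
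\end{proof}

\section{Proof of the Main Theorem} \label{proofmain}

We now apply Lemma \ref{onestep} to all the gradings given by a torus. Inequalities between vectors are meant coordinatewise.

\begin{hypothesis} \label{data}
Let $P$ satisfy \textup{Hypothesis \ref{poly}}, and fix $\alpha_1, \ldots, \alpha_N, \beta_1, \ldots, \beta_L \in \Z_{\geq 0}^m$. Let $Y \subseteq k^N$ be an irreducible closed subvariety, and let $h_1, \ldots, h_L \in k[x]$ be polynomials of degree at most $\delta$ that do not all vanish on $Y$. Let $\mathcal{G} \subseteq P$ be a set of polynomials such that each $G \in \mathcal{G}$
\begin{enumerate}
\item[\textup{(a)}] is a linear combination of the products $x_iy_l$,
\item[\textup{(b)}] is homogeneous when $\deg x_i = \alpha_i$ and $\deg y_l = -\beta_l$, and
\item[\textup{(c)}] vanishes on $Y$ after the substitution $y_l = h_l$.
\end{enumerate}
\end{hypothesis}

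\begin{keylemma} \label{key}
Under \textup{Hypothesis \ref{data}}, there exist an admissible prime $\q \supseteq \mathcal{G}$ with $\dim P/\q = \dim Y$ and a vector $\chi \in \Q^m_{\geq 0}$ such that, whenever $y_l \notin \q$:
\begin{enumerate}
\item[\textup{(1)}] $\chi \geq \beta_l$, and
\item[\textup{(2)}] $\lambda(\chi) \leq \delta + \lambda(\beta_l)$ for every linear functional $\lambda$ on $\Q^m$ with $\lambda(\alpha_i) = 1$ for all $i$.
\end{enumerate}
\end{keylemma}

\begin{proof}
Begin with the ideal of the graph of $(h_1, \ldots, h_L)$ over $Y$. This is an admissible prime with quotient ring $k[Y]$, and it contains $\mathcal{G}$ by (c). It is homogeneous for the trivial grading.

Apply Lemma \ref{onestep} with all $w_i = 1$ and all $u_l = 0$, and call the resulting shift $\theta$. Part (3) of that lemma gives $\theta \leq \delta$. Then apply the lemma $m$ more times, each time letting $\Gamma$ record all the gradings obtained so far. In the $r$th of these applications, take $w_i$ and $u_l$ to be the $r$th coordinates of $\alpha_i$ and $\beta_l$, and call the resulting shift $\chi_r$.

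By (a) and (b), the elements of $\mathcal{G}$ are homogeneous for each of these gradings, whatever the shift. So they lie in each successive prime. We end with an admissible prime $\q \supseteq \mathcal{G}$, with $\dim P/\q = \dim Y$, that is homogeneous for the two gradings
\begin{align}
\deg x_i &= 1, & \deg y_l &= \theta; \label{total} \\
\deg x_i &= \alpha_i, & \deg y_l &= \chi - \beta_l. \label{fine}
\end{align}

Suppose that $y_l \notin \q$. Lemma \ref{sign}, applied to each coordinate of \eqref{fine}, gives (1). Since such an $l$ exists, $\chi \geq 0$. For (2), compose \eqref{fine} with $\lambda$ and subtract \eqref{total}. In the resulting grading every $x_i$ has degree zero, so Lemma \ref{sign} gives $\lambda(\chi - \beta_l) = \theta \leq \delta$.
\end{proof}

\begin{main} \label{main}
Let $Y \subseteq \Mat_{a,b}$ be an irreducible closed subvariety, and let $Z$ be an $a \times b$ matrix of polynomials of degree at most $e$, where $e \geq 0$. Suppose that $X^\tr Z$ and $X Z^\tr$ vanish on $Y$. If $Z$ has rank at least $j \geq 1$ at some point of $Y$, then
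\[ \codim Y \geq j\,(a+b-j-2je). \]
\end{main}

\begin{proof}
Take the $x$-variables to be the entries $x_{pq}$ of $X$. Introduce a variable $y_{IJ}$ for each pair of $j$-element subsets $I \subseteq \{1, \ldots, a\}$ and $J \subseteq \{1, \ldots, b\}$. Let $h_{IJ}$ be the minor of $Z$ with rows $I$ and columns $J$. These minors have degree at most $\delta = je$, and they do not all vanish on $Y$.

Let $m = a+b$, and write $\varepsilon_1, \ldots, \varepsilon_a, \varepsilon'_1, \ldots, \varepsilon'_b$ for the standard basis of $\Z^m$. Set
\[ \alpha_{pq} = \varepsilon_p + \varepsilon'_q, \qquad \beta_{IJ} = \sum_{p \in I} \varepsilon_p + \sum_{q \in J} \varepsilon'_q. \]

For fixed $J$, the element $\sum_I h_{IJ}\, e_I$ of $\bigwedge^j k^a$ is the wedge product of the columns of $Z$ indexed by $J$. Since $X^\tr Z = 0$ on $Y$, it is killed on $Y$ by contraction with each column of $X$. The coordinates of these contractions are obtained by substituting $y_{IJ} = h_{IJ}$ in the polynomials
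\begin{equation} \label{relations}
\sum_{p \notin I_0} (-1)^{|\{i \in I_0 \,:\, i < p\}|}\, x_{pq}\, y_{I_0 \cup \{p\},\, J}, \qquad |I_0| = j-1, \quad 1 \leq q \leq b.
\end{equation}
The degree $\alpha_{pq} - \beta_{I_0 \cup \{p\}, J}$ of a term does not depend on $p$, so these polynomials satisfy (a), (b), and (c) of Hypothesis \ref{data}. Let $\mathcal{G}$ consist of them, together with the analogous polynomials that arise from $XZ^\tr = 0$ when rows and columns are exchanged.

Key Lemma \ref{key} provides a prime $\q$ and a vector $\chi = (\chi_1, \ldots, \chi_a, \chi'_1, \ldots, \chi'_b) \geq 0$. Put
\[ S = \{ p \ : \ \chi_p \geq 1 \}, \qquad S' = \{ q \ : \ \chi'_q \geq 1 \}. \]
By part (1) of that lemma, $y_{IJ} \in \q$ unless $I \subseteq S$ and $J \subseteq S'$. By part (2), with $\lambda$ the sum of the first $a$ coordinates,
\[ |S| \leq \chi_1 + \cdots + \chi_a \leq je + j. \]
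The sum of the last $b$ coordinates gives $|S'| \leq je+j$ in the same way.

Let $W$ be the variety of $\q$. It is irreducible of dimension $\dim Y$, its projection to $\Mat_{a,b}$ is finite, and the points with $y \neq 0$ form a dense open subset of it. Take such a point $(A, y)$, and choose $J$ for which $\omega = \sum_I y_{IJ}\, e_I$ is nonzero. Then $\omega \in \bigwedge^j k^S$. By \eqref{relations}, it is killed by contraction with every column of $A$. Lemma \ref{contract} shows that $\dim(\ker A^\tr \cap k^S) \geq j$. By symmetry, $\dim(\ker A \cap k^{S'}) \geq j$.

Lemma \ref{count} now yields
\[ \dim Y = \dim W \leq 2j^2e + (a-j)(b-j). \]
Subtracting from $ab$ completes the proof.
\end{proof}

The case $j=1$ limits how much a hypersurface of low degree can be tangent to the determinant.

\begin{cor} \label{tangent}
Let $H$ be a polynomial of degree $d \geq 1$ on $\Mat_{n,n}$, and let $Y$ be an irreducible closed subvariety. Suppose that a general $A \in Y$ has rank $n-1$, and that $\nabla H(A)$ is a nonzero multiple of $\nabla \det(A)$. Then $\codim Y \geq 2(n-d)+1$. For each $d \leq n$, equality holds for some $H$ and $Y$.
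\end{cor}

\begin{proof}
The matrix $\nabla\det(A)$ is the cofactor matrix of $A$. So Main Theorem \ref{main} applies to $Z = \nabla H$, with $j=1$ and $e = d-1$.

For equality, let $H$ be the upper left $d \times d$ minor. Let $Y$ consist of the matrices $A$ for which $A^\tr\xi = 0$ and $A\eta = 0$ for some nonzero $\xi, \eta \in k^{\{1, \ldots, d\}}$. A general $A \in Y$ has rank $n-1$, and its upper left block has rank $d-1$. Hence both gradients are nonzero multiples of $\xi\eta^\tr$. The vector bundle in the proof of Lemma \ref{count} maps generically injectively onto $Y$, so $\dim Y = 2(d-1) + (n-1)^2$.
\end{proof}

\section{Proof of the Main Theorem on Rank} \label{proofrank}

\begin{rem}[The basic examples] \label{examples}
Suppose that $d \leq a-t+1$. Let $V_{t,d} \subseteq \Mat_{a,b}$ consist of the matrices whose first $t+d-1$ rows span a space of dimension at most $d-1$. Every such matrix has rank at most $a-t$. The $d \times d$ minors of those rows generate a prime ideal of height $t(b-d+1)$ \cite[Theorems 2.5 and 2.11]{B-V}. Thus $V_{t,d}$ is irreducible, has codimension $t(b-d+1)$, and has its ideal generated in degree $d$.
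\end{rem}

\begin{mainrank} \label{rank}
Let $1 \leq t \leq a \leq b$, and let $d \geq 1$. Let $V \subseteq \Mat_{a,b}$ be an irreducible closed subvariety, generically defined in degree $d$, whose elements all have rank at most $a-t$.
\begin{enumerate}
\item[\textup{(1)}] We have $\codim V \geq b-d+1$. When $t=1$ and $d \leq a$, equality holds for some $V$ whose ideal is generated in degree $d$.
\item[\textup{(2)}] More generally, $\codim V \geq j\big(b - j(d-1)\big)$ for every $1 \leq j \leq t$.
\item[\textup{(3)}] If $d \leq a-t+1$, then the least possible value $c$ of $\codim V$ satisfies
\[ tb - t^2(d-1) \ \leq \ c \ \leq \ tb - t(d-1). \]
\end{enumerate}
\end{mainrank}

\begin{proof}
We first prove (2). Let $\rho$ be the largest rank of a matrix in $V$, so that $j \leq t \leq a - \rho$. The stratum $U_\rho$ of Remark \ref{strata} contains a dense open subset of $V$, and its codimension satisfies
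\[ (a-\rho)(b-\rho) \geq j(b-a+j). \]
Apply Lemma \ref{select} with $U = U_\rho$, choosing $Z_0 \in N^*_{A_0}U_\rho$ of rank $j$. We obtain a polynomial $H$ of degree at most $d$ and an irreducible variety $Y$ through $A_0$ with
\begin{equation} \label{upper}
\codim Y \leq 2 \codim V - j(b-a+j).
\end{equation}

The entries of $Z = \nabla H$ have degree at most $d-1$, and $Z$ has rank $j$ at $A_0$. By Remark \ref{strata}, the matrices $X^\tr Z$ and $XZ^\tr$ vanish on a dense subset of $Y$, and hence on all of $Y$. Main Theorem \ref{main} therefore gives
\begin{equation} \label{lower}
\codim Y \geq j\big(a+b-j-2j(d-1)\big).
\end{equation}
Combining \eqref{upper} and \eqref{lower}, we find that $2\codim V \geq 2jb - 2j^2(d-1)$. This is (2).

The cases $j=1$ and $j=t$ of (2) are the lower bounds in (1) and (3). The varieties $V_{1,d}$ and $V_{t,d}$ of Remark \ref{examples} give the remaining assertions.
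\end{proof}

\begin{cor} \label{systems}
Let $f_1, \ldots, f_m$ be polynomials of degree at most $d$ on $\Mat_{n,n}$, where $d \geq 1$ and $m + d \leq n$.
\begin{enumerate}
\item[\textup{(1)}] Every generically reduced irreducible component of the scheme $f_1 = \cdots = f_m = 0$ contains an invertible matrix.
\item[\textup{(2)}] Every common zero at which $\nabla f_1, \ldots, \nabla f_m$ are linearly independent lies in the closure of the set of invertible common zeros.
\end{enumerate}
For each $1 \leq d \leq n$, both statements fail for some system with $m+d = n+1$.
\end{cor}

\begin{proof}
A generically reduced component is generically defined in degree $d$. By Krull's height theorem, its codimension is at most $m \leq n-d$. So (1) follows from the Main Theorem on Rank \ref{rank}(1). A zero as in (2) is a smooth point of the scheme. It lies on a generically reduced component, in which the invertible matrices are dense by (1).

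For the last statement, take the $n-d+1$ minors with rows $1, \ldots, d$ and columns $1, \ldots, d-1, q$, for $d \leq q \leq n$. Restrict to the open set where the upper left minor of size $d-1$ is nonzero. There, these equations solve for $x_{dd}, \ldots, x_{dn}$ in terms of the other entries, so their gradients are independent. They also force row $d$ to lie in the span of the preceding rows.
\end{proof}

In particular, suppose that $\det_n = f_1g_1 + \cdots + f_mg_m$, where the $f_i$ have degree at most $d$. If the scheme defined by the $f_i$ has even one generically reduced component, then $m \geq n-d+1$.

\begin{rem}[Quadrics in even size] \label{symplectic}
Let $n \geq 4$ be even, and fix a nondegenerate alternating form on $k^n$. Pairing the first row of a matrix with each of the other rows gives $n-1$ quadrics. Their gradients are independent wherever the first row is nonzero. They have no invertible common zero, since its first row would be orthogonal to all of $k^n$. Thus, when $d=2$ and $m+d=n+1$, there may be no invertible common zero at all. For $n=4$, these quadrics give a three-term expansion of the determinant, as found by Lampert and Moshkovitz \cite{L-M}.
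\end{rem}

We end with alternating matrices. Let $\Alt_n$ be the space of $n \times n$ alternating matrices, with coordinates $x_{pq}$ for $p<q$.

\begin{thm} \label{alternating}
Let $n$ be even and $d \geq 1$. Let $V \subseteq \Alt_n$ be an irreducible closed subvariety, generically defined in degree $d$, whose elements are all singular. Then $V$ has codimension at least $n-2d+1$ in $\Alt_n$. For each $d \leq n/2$, equality holds for some $V$.
\end{thm}

\begin{proof}
Identify $\Alt_n$ with its dual by $\langle Z, B\rangle = \sum_{p<q} z_{pq}b_{pq}$, and let $X$ now be the generic alternating matrix. The largest rank $\rho$ in $V$ is even, so $\rho \leq n-2$. The alternating matrices of rank $\rho$ form a smooth subvariety of codimension $\binom{n-\rho}{2} \geq 1$. Its conormal space at $A$ is
\[ \textstyle\bigwedge^2 \ker A = \{ Z \in \Alt_n \ : \ AZ = 0 \}. \]
Apply Lemma \ref{select} with $Z_0 \neq 0$. It gives an irreducible variety $Y$ with
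\begin{equation} \label{altupper}
\codim Y \leq 2\codim V - 1,
\end{equation}
and an alternating matrix $Z$ of polynomials of degree at most $d-1$. The matrix $XZ$ vanishes on $Y$, and $Z$ does not.

Let $y$ be a second generic alternating matrix, and let $\mathcal{G}$ be the set of entries of $Xy$. Take $h_{pq} = z_{pq}$, $\delta = d-1$, $m = n$, and $\alpha_{pq} = \beta_{pq} = \varepsilon_p + \varepsilon_q$. The $(p,r)$ entry of $Xy$ is homogeneous of degree $\varepsilon_p - \varepsilon_r$, so Hypothesis \ref{data} holds.

Let $\q$ and $\chi$ be given by Key Lemma \ref{key}, and put $S = \{ p : \chi_p \geq 1\}$. Then $y_{pq} \in \q$ unless $p, q \in S$. Taking $\lambda$ to be half the sum of the coordinates, we get
\[ |S| \leq \chi_1 + \cdots + \chi_n \leq 2d. \]

At a general point $(A,y)$ of the variety of $\q$, the matrix $y$ is nonzero and alternating, so it has rank at least two. Its columns lie in $\ker A \cap k^S$. The alternating matrices whose kernel contains a given plane form a vector space of dimension $\binom{n-2}{2}$. The planes in $k^S$ form a variety of dimension at most $2(2d-2)$. Since $P/\q$ is finite over $k[x]$,
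\[ \codim Y \geq \binom{n}{2} - \binom{n-2}{2} - 2(2d-2) = 2n+1-4d. \]
Together with \eqref{altupper}, this proves the bound.

For equality, write $\Pf(\,\cdot\,)$ for the Pfaffian of the principal submatrix of $X$ on the listed indices. Consider the $n-2d+1$ equations
\[ \Pf(1, \ldots, 2d-1, q) = 0, \qquad 2d \leq q \leq n, \]
each of degree $d$. On the open set where $\Pf(1, \ldots, 2d-2) \neq 0$, they solve for the entries $x_{2d-1,q}$ in terms of the others. So they define a smooth irreducible scheme of codimension $n-2d+1$ there, and its closure $V$ is generically defined in degree $d$. The equations say that the first row of the Schur complement of the upper left block of size $2d-2$ is zero. Hence every matrix in $V$ is singular.
\end{proof}

\end{document}
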